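# An elementary proof of stability and diffusivity for directed polymers in weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junk proved that, for a directed polymer with bounded bond disorder and $\beta<\beta_c$, weak disorder survives a small bias of the walk and the endpoint satisfies a central limit theorem. We give a short, self-contained proof of both statements. Stability follows from an inequality for $\mathbb E\sqrt{W_n}$, proved by replacing one time slice at a time. The central limit theorem follows from the variance of a stopped martingale. The proofs also cover site disorder, unbounded environments and arbitrary finite-range walks.

## 1. Results and previous work

### The model

Let $\omega$ be a non-constant real random variable with $\mathbb E e^{\beta|\omega|}<\infty$ for all $\beta$. The environment consists of variables $\omega_t(x,y)$ distributed as $\omega$, where $t\ge1$ and $x,y\in\mathbb Z^d$.

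- For *bond disorder*, these variables are independent.
- For *site disorder*, $\omega_t(x,y)=\omega_t(y)$, and the $\omega_t(y)$ are independent.

The variables with time index $t$ form *slice* $t$. Let $\mathcal F_n$ be generated by the first $n$ slices.

A *step law* is a finitely supported probability $\alpha$ on $\mathbb Z^d$. Let $P^\alpha$ be the law of the walk $X$ started at $0$ with step law $\alpha$. For $\beta\ge0$, put
$$
h^\beta_t(x,y)=\frac{e^{\beta\omega_t(x,y)}}{\mathbb E e^{\beta\omega}},\qquad
W_n^{\beta,\alpha}(g)=E^\alpha\Big[g(X)\prod_{t=1}^n h^\beta_t(X_{t-1},X_t)\Big].
$$
We drop superscripts when they are fixed. The partition function $W_n=W_n(1)$ is a positive martingale of mean one, with almost sure limit $W_\infty$. The polymer measure is $\mu_n(g)=W_n(g)/W_n$.

*Weak disorder* holds at $(\beta,\alpha)$ if $W_\infty^{\beta,\alpha}>0$ almost surely. Let $\beta_c(\alpha)$ be the supremum of such $\beta$.

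**Theorem 1.** *For bond or site disorder, the following hold.*

(i) *Let $\kappa$ be a step law and $\beta<\beta_c(\kappa)$. There is $m\in(0,1)$ such that weak disorder holds at $(\beta,\alpha)$ for every step law $\alpha$ satisfying*
$$
m\,\kappa(z)\le\alpha(z)\le \kappa(z)/m\qquad\text{for all }z. \tag{1}
$$

(ii) *Suppose weak disorder holds at $(\beta,\alpha)$. Let $\bar\alpha$ be the mean of $\alpha$, and let $\mathcal N_\alpha$ be the centred Gaussian law with the covariance of $\alpha$. Then the Prokhorov distance between $\mu_n\big((X_n-n\bar\alpha)/\sqrt n\in\cdot\big)$ and $\mathcal N_\alpha$ tends to $0$ in probability.*

Junk's main theorem [J1, Theorem 2.1] is the case of bounded bond disorder with $d\geq 3$, with $\kappa$ uniform on the $2d$ unit vectors, and with $\alpha=\kappa$ in (ii). Indeed, (1) then holds for every nearest-neighbour $\alpha$ with $\|\alpha-\kappa\|_\infty\le(1-m)/2d$. The limit is called standard normal in [J1]; with this scaling its covariance is $I/d$.

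Part (i) comes from the following inequality.

**Theorem 2.** *Let $0\le\beta<\gamma$. There is $m\in(0,1)$, depending only on $\beta$, $\gamma$ and the law of $\omega$, such that (1) implies*
$$
\mathbb E\sqrt{W_n^{\beta,\alpha}}\ \ge\ \mathbb E\sqrt{W_n^{\gamma,\kappa}}\qquad\text{for all }n .
$$

### Previous proofs

**Stability.** I know of two proofs.

The proof in [J1] first obtains a quantitative convex-order comparison by estimating Lorenz curves. It converts this into a martingale coupling of two environments. It then uses a path-space identity involving an auxiliary lazy walk and environments with deleted and shifted slices. It requires bounded bond disorder.

For site disorder, [J3, Corollary 1.9] obtains stability under small exponential tilts, using the chaos decomposition behind the local limit theorem. It requires $W_n$ to be bounded in $L^p$ for some $p>1+2/d$. That paper verifies this hypothesis for all $\beta<\beta_c$ when $\omega$ takes finitely many values. In [JL], the removal of this restriction is announced as upcoming work.

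**Diffusivity.** Comets and Yoshida [CY] proved the central limit theorem in the whole weak disorder phase for site disorder. The proof in [J1] uses the stability machinery and the $L^p$ bound of [J2].

The simplest proof I know is Lacoin's [L]. It shows that weak disorder implies $L^1$ convergence of $W_n$, and then transfers this convergence to $W_n(g)$ by the Harris–FKG inequality. It also covers weights of infinite variance, which are outside our setting.

### What is new

For (i), I keep two ideas of [J1]. A decrease of $\beta$ pays for diluting a weight $H$ to $rH+1-r$, and $\alpha$ splits into $m\kappa$ and a remainder (see also [FJ]). The new step is to apply them inside a single slice, conditionally on all the others, and to a single concave function. This removes the Lorenz curves, the coupling and the path-space identity. It also removes the restrictions to bond disorder and bounded environments. To my knowledge, Theorems 1(i) and 2 are new in this generality.

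For (ii), I keep Lacoin's reduction to a bound on $W_n(g)-W_k(g)$ that is uniform in $g$. Both of his ingredients are replaced by orthogonality of martingale increments, so neither a correlation inequality nor uniform integrability of $W_n$ is needed. The conditional variance that appears is the familiar replica overlap of [CSY, CY]. Stopping $W_n$ at a high level is also used in [J2].

Sections 2 and 3 contain the whole proof of Theorem 1 and use no result from the polymer literature. Section 4 is a supplement. It proves that $\beta_c$ is continuous in the step law and recovers the other three main results of [J1].

## 2. Stability

Fix $0\le\beta<\gamma$, and write $h=e^{\beta\omega}/\mathbb Ee^{\beta\omega}$ and $H=e^{\gamma\omega}/\mathbb Ee^{\gamma\omega}$.

**Lemma 3.** *There is $m\in(0,1)$ such that, for all $a,b\ge0$ and $r\in[m^2,1]$,*
$$
\mathbb E\sqrt{a+bh}\ \ge\ \mathbb E\sqrt{a+b(rH+1-r)} .
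$$

*Proof.* By scaling we may take $a=1-s$ and $b=s$ with $s\in[0,1]$. For $x>-1$,
$$
\sqrt{1+sx}=1+\frac{sx}2-s^2\psi_s(x),\qquad \psi_s(x)=\frac{x^2}{2(1+\sqrt{1+sx})^2}.
$$
Since $\mathbb Eh=\mathbb EH=1$, it suffices to show that
$$
D(s,r):=\mathbb E\,\psi_s\big(r(H-1)\big)-\mathbb E\,\psi_s(h-1)
$$
is positive on $[0,1]\times[m^2,1]$ for some $m<1$. As $0\le\psi_s(x)\le x^2$, the function $D$ is continuous on $[0,1]^2$. By compactness, we only need $D(s,1)>0$ for each $s\in[0,1]$.

We use the classical crossing argument [KN]. As functions of $\omega\in\mathbb R$, the exponentials $h$ and $H$ cross exactly once. If $c$ is their common value there, then $h$ always lies between $c$ and $H$. Since $\psi_s''(x)=\frac14(1+sx)^{-3/2}>0$,
$$
\psi_s(H-1)-\psi_s(h-1)\ \ge\ \psi_s'(c-1)\,(H-h),
$$
with strict inequality unless $H=h$. The right side has mean zero, and $\mathbb P(H\neq h)>0$ because $\omega$ is not constant. Hence $D(s,1)>0$. ∎

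*Proof of Theorem 2.* Take $m$ from Lemma 3. Define the transfer matrices
$$
A_t(x,y)=\alpha(y-x)\,h_t^\beta(x,y),\qquad B_t(x,y)=\kappa(y-x)\,h^\gamma_t(x,y),
$$
and put
$$
u(k,\ell)=\mathbb E\sqrt{\delta_0A_1\cdots A_k\,B_{k+1}\cdots B_{k+\ell}\mathbf 1}.
$$
Here $\delta_0$ is the unit row vector at the origin and $\mathbf 1$ is the column of ones. We want $u(n,0)\ge u(0,n)$, so it suffices to prove
$$
u(k+1,\ell)\ge u(k,\ell+1)\qquad\text{for all }k,\ell\ge0.
$$

Let $v=\delta_0A_1\cdots A_k$ and $w=B_{k+2}\cdots B_{k+\ell+1}\mathbf 1$. The two sides are $\mathbb E\sqrt{vA_{k+1}w}$ and $\mathbb E\sqrt{vB_{k+1}w}$, and $v$, $w$ and slice $k+1$ are independent.

Put $Y_z=\sum_xv(x)w(x+z)$. The law of the environment is invariant under shifts in space and time, so
$$
\mathbb E\sqrt{Y_z}=u(k,\ell)\ \ge\ u(k,\ell+1)\qquad\text{for every }z. \tag{2}
$$
The inequality is Jensen's, applied to the average over the last slice.

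Now condition on $v$ and $w$. Let $e$ index the independent variables of slice $k+1$, whether bonds or sites, and let $h_e,H_e$ be their weights at $\beta,\gamma$. Then
$$
vA_{k+1}w=\sum_eb_eh_e,\qquad vB_{k+1}w=\sum_ec_eH_e .
$$
Here $b_e$ is the sum of $v(x)\alpha(y-x)w(y)$ over the steps $(x,y)$ that use $e$, and $c_e$ is the same sum with $\kappa$ in place of $\alpha$. By (1), $b_e$ and $c_e$ are nonzero for the same finitely many $e$, and for these $r_e:=mc_e/b_e\in[m^2,1]$.

Replace each $h_e$ by $r_eH_e+1-r_e$, one at a time. By Lemma 3, applied conditionally on the other variables, no replacement increases the expected square root of the sum. At the end the sum has become
$$
\sum_e\big(mc_eH_e+b_e-mc_e\big)=m\,vB_{k+1}w+\sum_z\big(\alpha(z)-m\kappa(z)\big)Y_z .
$$
The coefficients $m$ and $\alpha(z)-m\kappa(z)$ are nonnegative and add up to one. Concavity of the square root and (2) therefore give
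$$
u(k+1,\ell)\ \ge\ m\,u(k,\ell+1)+(1-m)\,u(k,\ell)\ \ge\ u(k,\ell+1).\qquad ∎
$$

*Proof of Theorem 1(i).* Choose $\gamma>\beta$ with weak disorder at $(\gamma,\kappa)$. The variables $\sqrt{W_n}$ are bounded in $L^2$, so we may let $n\to\infty$ in Theorem 2:
$$
\mathbb E\sqrt{W_\infty^{\beta,\alpha}}\ge\mathbb E\sqrt{W_\infty^{\gamma,\kappa}}>0 .
$$
Changing the first $k$ slices changes $W_n^{\beta,\alpha}$ by a factor bounded away from $0$ and $\infty$, uniformly in $n$. So $\{W^{\beta,\alpha}_\infty>0\}$ is a tail event of positive probability. By Kolmogorov's zero–one law it has probability one. ∎

## 3. The central limit theorem

*Proof of Theorem 1(ii).* The case $\beta=0$ is classical, so let $\beta>0$. Fix $L>1$ and put
$$
\tau=\inf\{j:W_j>L\},\qquad M_n=W_{n\wedge\tau}.
$$
Since $\mathbb EM_n=1$, we have $\mathbb P(\tau<\infty)\le1/L$.

The martingale $M$ is bounded in $L^2$. In a bounded environment, as in [J1], this is immediate from $M_n\le L\|h\|_\infty$. The general case is checked at the end of the section.

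Let $g$ be a measurable function of the path with $|g|\le1$. With $e$ indexing the independent variables of slice $j$,
$$
W_j(g)-W_{j-1}(g)=\sum_ea_{j,e}(g)\,(h_e-1),\qquad a_{j,e}(g)=W_{j-1}\big(g\,\mathbf 1_{\{\text{step $j$ uses $e$}\}}\big).
$$
The coefficients and the event $\{\tau\ge j\}$ are $\mathcal F_{j-1}$-measurable, and $|a_{j,e}(g)|\le a_{j,e}(1)$. By orthogonality, for $k\le n$,
$$
\mathbb E\big(W_{n\wedge\tau}(g)-W_{k\wedge\tau}(g)\big)^2
=\operatorname{Var}(h)\sum_{j=k+1}^n\mathbb E\Big[\mathbf 1_{\{\tau\ge j\}}\sum_ea_{j,e}(g)^2\Big]
\le\mathbb E(M_n-M_k)^2 .
$$
Hence, for $\varepsilon>0$,
$$
\mathbb P\big(|W_n(g)-W_k(g)|>\varepsilon\big)\le \frac1L+\frac{\mathbb E(M_n-M_k)^2}{\varepsilon^2}.
$$
Since $M$ is Cauchy in $L^2$ and $L$ is arbitrary,
$$
\lim_{k\to\infty}\ \sup_{n\ge k}\ \sup_{|g|\le1}\ \mathbb P\big(|W_n(g)-W_k(g)|>\varepsilon\big)=0. \tag{3}
$$

Take $g_n=f\big((X_n-n\bar\alpha)/\sqrt n\big)$ with $f$ continuous and $|f|\le1$. For fixed $k$, condition on the first $k$ steps of the walk. The classical central limit theorem gives $W_k(g_n)\to W_k\,\mathcal N_\alpha(f)$ as $n\to\infty$, in every environment.

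Together with (3) and $W_k\to W_\infty$, this shows that $W_n(g_n)\to W_\infty\,\mathcal N_\alpha(f)$ in probability. Dividing by $W_n\to W_\infty>0$ gives $\mu_n(g_n)\to\mathcal N_\alpha(f)$ in probability. Applying this to a countable convergence-determining family of functions $f$ proves the claim.

*The $L^2$ bound for unbounded environments.* Let $\Delta_j=M_j-M_{j-1}$. On $\{\tau\ge j\}$ we have $\sum_ea_{j,e}(1)^2\le W_{j-1}^2\le L^2$. Expanding the fourth power,
$$
\mathbb E[\Delta_j^4\mid\mathcal F_{j-1}]\le3\,\mathbb E(h-1)^4\,\Big(\sum_ea_{j,e}(1)^2\Big)^2\mathbf 1_{\{\tau\ge j\}}\le C\,\mathbb E[\Delta_j^2\mid\mathcal F_{j-1}],
$$
where $C=3L^2\,\mathbb E(h-1)^4/\operatorname{Var}(h)$. Since $M_n\le L+\max_{j\le n}|\Delta_j|$,
$$
\|M_n\|_2\le L+\Big(\sum_{j\le n}\mathbb E\Delta_j^4\Big)^{1/4}\le L+C^{1/4}\|M_n\|_2^{1/2}.
$$
Each $\|M_n\|_2$ is finite, so this bounds it uniformly in $n$. ∎

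This completes the proof of Theorem 1.

## 4. Further consequences

### 4.1 Continuity of the critical point

**Corollary 4.** *The map $\alpha\mapsto\beta_c(\alpha)\in[0,\infty]$ is continuous on the set of step laws with a given support.*

*Proof.* Section 2 shows that, for $\beta<\gamma$ and under (1), weak disorder at $(\gamma,\kappa)$ implies weak disorder at $(\beta,\alpha)$. The case $\alpha=\kappa$ is monotonicity in $\beta$.

Let $\alpha_j\to\kappa$, all with the same support. Theorem 1(i) gives $\liminf\beta_c(\alpha_j)\ge\beta_c(\kappa)$. Now let $\beta_c(\kappa)<\beta<\gamma$. Condition (1) is symmetric in the two laws, and $m$ does not depend on them. So for large $j$, weak disorder at $(\gamma,\alpha_j)$ would imply weak disorder at $(\beta,\kappa)$, which is false. Hence $\limsup\beta_c(\alpha_j)\le\gamma$. ∎

In the rest of the paper, $\kappa$ is the step law of the simple random walk, and
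$$
\Lambda(\theta)=\log\sum_z\kappa(z)e^{\theta\cdot z},\qquad \kappa_\theta(z)=\kappa(z)e^{\theta\cdot z-\Lambda(\theta)}.
$$

### 4.2 Large deviations

Here I use the same two standard facts as [J1, Section 2.3.3]; see [CH] and [C, Chapter 9].

- The free energy $\mathfrak p(\beta,\alpha)=\lim\frac1n\mathbb E\log W_n^{\beta,\alpha}\le0$ exists and is the almost sure limit of $\frac1n\log W_n^{\beta,\alpha}$.
- Under $\mu_n^{\beta,\kappa}$, the variable $X_n/n$ almost surely satisfies a large deviation principle with a deterministic convex rate function $J^\beta$.

The next statement is [J1, Theorem 2.4], now for bond or site disorder and without boundedness.

**Corollary 5.** *If $\mathfrak p(\beta,\kappa)=0$, then $J^\beta\ge J^0$. If $\mathfrak p(\gamma,\kappa)=0$ for some $\gamma>\beta$, then $\mathfrak p(\beta,\alpha)=0$ for all nearest-neighbour $\alpha$ close to $\kappa$, and $J^\beta=J^0$ near the origin.*

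*Proof.* Lemma 3 also holds with $\log$ in place of the square root. To see this, write
$$
\log(1+sx)=sx-s^2\psi_s(x),\qquad\psi_s(x)=x^2\int_0^1\frac{1-t}{(1+stx)^2}\,dt .
$$
This $\psi_s$ is strictly convex and jointly continuous in $(s,x)$. For $r\in[0,1]$ it satisfies
$$
0\le\psi_s(rx)\le\psi_s(x)\le\psi_0(x)+\psi_1(x)=x^2/2+x-\log(1+x).
$$
The bound is integrable at $x=h-1$ and at $x=H-1$, so the proof of Lemma 3 applies.

The proof of Theorem 2 used only Lemma 3 and concavity. It therefore gives $0\ge\mathfrak p(\beta,\alpha)\ge\mathfrak p(\gamma,\kappa)$ for $\alpha$ close to $\kappa$.

We conclude as in [J1]. By Varadhan's lemma and convex duality, $J^\beta$ is the Legendre transform of the convex function
$$
\theta\mapsto\Lambda(\theta)+\mathfrak p(\beta,\kappa_\theta)-\mathfrak p(\beta,\kappa).
$$
Under the first hypothesis this function is at most $\Lambda$, so $J^\beta\ge J^0$. Under the second it equals $\Lambda$ near $0$. Then $J^\beta=J^0$ at $\nabla\Lambda(\theta)$ for all small $\theta$, and these points fill a neighbourhood of the origin. ∎

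### 4.3 Almost sure central limit theorems

The *Brownian polymer* is defined from a Poisson process of points $(s,y,\eta)\in\mathbb R_+\times\mathbb R^d\times\mathbb R$ with intensity $ds\,dy\,\mathbb P(\omega\in d\eta)$. The energy $\mathcal E_t(X)$ is the sum of the marks $\eta$ over the points with $s\le t$ and $y$ in the ball of unit volume around $X_s$.

The polymer measure with drift $\theta$ has density proportional to $e^{\beta\mathcal E_t}$ with respect to Brownian motion with drift $\theta$. Its partition function, normalised to have mean one, is $W_t^\theta$.

The next theorem contains [J1, Theorems 2.2 and 2.3], without their boundedness assumptions. The use of Lebesgue points and of shear invariance is Junk's. Egorov's theorem and convexity replace his moment bounds and smoothing argument.

**Theorem 6.**

(a) *On the lattice, let $\Theta\subset\mathbb R^d$ be a cube such that weak disorder holds at $(\beta,\kappa_\theta)$ for all $\theta\in\Theta$. Almost surely, for Lebesgue-almost every $\theta\in\Theta$, the Prokhorov distance in Theorem 1(ii) with $\alpha=\kappa_\theta$ tends to $0$.*

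(b) *For the Brownian polymer with zero drift, suppose $W^0_\infty>0$ almost surely. Then almost surely the law of $X_t/\sqrt t$ under the polymer measure converges to the standard normal law.*

By Theorem 1(i), part (a) applies to a cube around $0$ whenever $\beta<\beta_c(\kappa)$.

*Proof.* (a) Write $W_t^\theta=W_t^{\beta,\kappa_\theta}$. By Fubini's theorem, in almost every environment $W_t^\theta\to W^\theta_\infty\in(0,\infty)$ for almost every $\theta\in\Theta$. Fix such an environment.

By Egorov's theorem, this convergence holds uniformly on a set $K\subset\Theta$ with $|\Theta\setminus K|$ as small as we wish. In particular, the restriction of $\theta\mapsto W_\infty^\theta$ to $K$ is continuous. It suffices to treat a Lebesgue density point $\theta\in K$.

The moment generating function of $(X_t-t\nabla\Lambda(\theta))/\sqrt t$ under the polymer measure is
$$
G_t(z)=\frac{W_t^{\theta+z/\sqrt t}}{W_t^\theta}\,
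\exp\Big(t\Lambda(\theta+z/\sqrt t)-t\Lambda(\theta)-\sqrt t\,z\cdot\nabla\Lambda(\theta)\Big).
$$
Since $\theta$ is a density point, for each $z$ there are $z_t\to z$ with $\theta+z_t/\sqrt t\in K$. Along these points the ratio tends to one, so
$$
G_t(z_t)\to\exp\big(\tfrac12\,z\cdot\nabla^2\Lambda(\theta)z\big).
$$
The functions $G_t$ are convex and nonnegative. Applying this limit to the vertices of a large simplex shows that, on any ball, they are uniformly bounded for large $t$. By convexity they are then uniformly Lipschitz on any ball for large $t$. So $G_t(z)$ has the same limit as $G_t(z_t)$, which proves (a).

(b) The shear $(s,y,\eta)\mapsto(s,y-s\theta,\eta)$ preserves the Poisson law. It carries the polymer with drift $\theta$, viewed through $X_t-t\theta$, to the polymer with zero drift. Hence weak disorder holds for every $\theta$.

Almost surely, $W_t^\theta$ is continuous in $\theta$ and right-continuous in $t$. This follows by dominated convergence. For $t\le T$ and $|\theta|\le R$, the integrand $e^{\beta\mathcal E_t+\theta\cdot X_t}$ is at most
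$$
\exp\Big(\beta\sum|\eta|+R\max_{s\le T}|X_s|\Big),
$$
where the sum runs over the points counted in $\mathcal E_T$. This bound has finite expectation over path and environment.

The proof of (a) now applies with $\Lambda(\theta)=|\theta|^2/2$, using Egorov's theorem for the sequence $\sup_{t\ge n}|W_t^\theta-W_\infty^\theta|$. Consider the event that $G_t(z)\to e^{|z|^2/2}$ for all $z$. It is jointly measurable in $\theta$ and the environment, since it can be tested on rational $t$ and $z$. By Fubini's theorem it has probability one for almost every $\theta$. By shear invariance its probability does not depend on $\theta$, so it has probability one at $\theta=0$. ∎

As in [J1], part (a) does not give almost sure convergence on the lattice at the particular value $\theta=0$.
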